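# Higher Specht bases for all Garsia–Procesi and Δ-Springer modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Hanada conjectured an explicit higher Specht basis for Griffin's Δ-Springer module $R_{n,\lambda,s}$, and proved it when $\lambda$ has at most two rows and $s=\ell(\lambda)$. For the Garsia–Procesi rings, Chou, Gillespie and Hanada extended this to three rows and to hooks. We prove the conjecture for all $(n,\lambda,s)$, including $s=\infty$, and over $\mathbb Z[1/n!]$. We also give an explicit $\mathbb Z$-basis adapted to a filtration by dual Specht modules, and we extend the higher Specht basis to the wreath products $G(m,1,n)$.

## 1. Introduction

### 1.1. The conjecture

Fix $n\ge1$, a partition $\lambda\vdash k$ with $0\le k\le n$, and $s\in\{1,2,\dots,\infty\}$ with $s\ge\ell(\lambda)$. Put $\mathbb N=\{0,1,\dots\}$ and
$$p_r(\lambda)=\lambda'_{r+1}+\lambda'_{r+2}+\cdots=\sum_i\max(\lambda_i-r,0).$$
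For $Y\subseteq[n]$, let $e_d(Y)$ be the elementary symmetric polynomial in the $x_p$ with $p\in Y$, and let $e_d=e_d([n])$. Define
$$I_{n,\lambda,s}=(x_1^s,\dots,x_n^s)+\big(e_d(Y):\ d>|Y|-p_{n-|Y|}(\lambda)\big)\subseteq\mathbb Z[x_1,\dots,x_n],$$
omitting the powers when $s=\infty$. Let $R=R_{n,\lambda,s}$ be the quotient ring. The group $\mathfrak S_n$ acts by $\sigma x_p=x_{\sigma(p)}$. We write $R_{\mathbb F}=R\otimes\mathbb F$, and similarly for other modules.

These rings were introduced by Griffin [Gr]. For finite $s$ they are the cohomology rings of the Δ-Springer varieties [GLW]. For $s=\infty$ they give the coordinate rings of the schemes of diagonal matrices in rank varieties [Gr]. They include the Garsia–Procesi rings $R_\mu:=R_{n,\mu,\infty}$ for $\mu\vdash n$, and the generalized coinvariant algebras $R_{n,k}=R_{n,(1^k),k}$ of [HRS].

Diagrams are drawn in French notation and may be skew. Let $\mathrm{SYT}(D)$ be the set of standard tableaux of shape $D$, and let $\mathrm{SYT}_n=\bigcup_{\nu\vdash n}\mathrm{SYT}(\nu)$. A *descent* of a standard tableau $S$ is an entry $t$ such that $t+1$ lies in a strictly higher row. Let $\operatorname{des}S$ be the number of descents. The *cocharge tableau* $\operatorname{cc}(S)$ replaces each entry $t$ by the number of descents smaller than $t$. The sum of its entries is $\operatorname{cocharge}S$.

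Let $T$ be any bijective filling of the shape of $S$ by $[n]$, with row group $\mathrm{Row}(T)$ and column group $\mathrm{Col}(T)$. Put
$$x_T^S=\prod_{\text{cells }b}x_{T(b)}^{\operatorname{cc}(S)(b)},\qquad N_T=\sum_{\tau\in \mathrm{Col}(T)}\operatorname{sgn}(\tau)\tau,\qquad F_T^S=N_T\sum_{\sigma\in \mathrm{Row}(T)}\sigma x_T^S .$$
The $F_T^S$ are the *higher Specht polynomials*. Let $B_T^S$ be the sum of the distinct monomials in the $\mathrm{Row}(T)$-orbit of $x_T^S$. Then
$$F_T^S=a_S\,N_TB_T^S, \tag{1}$$
where $a_S$ is the order of the stabilizer of $x_T^S$ in $\mathrm{Row}(T)$. It depends only on $S$ and divides $n!$.

Let $S|_k$ be the restriction of $S$ to the entries $1,\dots,k$, and let $\operatorname{ctype}$ denote catabolizability type (see §2). Define
$$\Sigma=\Sigma_{n,\lambda,s}=\{(S,\mathbf i)\in \mathrm{SYT}_n\times\mathbb N^{n-k}:\ \operatorname{ctype}(S|_k)\unrhd\lambda,\ \ \operatorname{des}S+i_1+\dots+i_{n-k}<s\}.$$
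Write $e^{\mathbf i}=\prod_je_j^{i_j}$ and $\deg(S,\mathbf i)=\operatorname{cocharge}S+\sum_j j\,i_j$.

**Conjecture** (Chou–Hanada [CH, Conjecture E]). For finite $s$, the family
$$\mathcal C_{n,\lambda,s}=\{F_T^Se^{\mathbf i}:\ (S,\mathbf i)\in\Sigma,\ T\in \mathrm{SYT}(\operatorname{sh}S)\}$$
is a basis of $R_{\mathbb Q}$.

### 1.2. Previous results

The following cases were known, all in characteristic zero.

- Ariki, Terasoma and Yamada [ATY] treated the coinvariant algebras of $\mathfrak S_n$ and of $G(m,1,n)$.
- Gillespie and Rhoades [GR] treated $R_{n,k}$, the case $\lambda=\varnothing$, and $R_\mu$ for $\mu$ with two rows. They also gave a higher Specht basis for one further infinite subfamily of Griffin's rings.
- Chou and Hanada [CH, Theorem D] proved the conjecture for $\ell(\lambda)\le2$ and $s=\ell(\lambda)$. They also disproved a different conjecture for $R_\mu$ made in [GR].
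- Chou, Gillespie and Hanada [CGH] proved the conjecture for $R_\mu$ when $\mu$ has at most three rows or is a hook.

To our knowledge, the conjecture was open even for Garsia–Procesi rings with four rows.

### 1.3. New results

Let $V^\nu$ be the integral Specht module, spanned by the polytabloids $v_T$. Each theorem below holds for all $n,\lambda,s$ as above, including $s=\infty$.

**Theorem A.** *The family $\mathcal C_{n,\lambda,s}$ is a basis of $R\otimes\mathbb Z[1/n!]$, and hence of $R_{\mathbb Q}$. For fixed $(S,\mathbf i)\in\Sigma$ with $\operatorname{sh}S=\nu$, the map $v_T\mapsto F_T^Se^{\mathbf i}$ is an $\mathfrak S_n$-isomorphism from $V^\nu\otimes\mathbb Z[1/n!]$ onto the span of these elements.*

In particular, the $F_T^S$ with $\operatorname{ctype}S\unrhd\mu$ form a higher Specht basis of $(R_\mu)_{\mathbb Q}$ for every $\mu$.

In general $n!$ must be inverted, because in the coinvariant algebra the Vandermonde determinant is $n!$ times a generator of the top degree. The next theorem applies in every characteristic.

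**Theorem B.** *The elements $B_T^Se^{\mathbf i}$, for $(S,\mathbf i)\in\Sigma$ and $T\in\mathrm{SYT}(\operatorname{sh}S)$, form a $\mathbb Z$-basis of $R$.*

*List the partitions of $n$ as $\nu^1,\nu^2,\dots$ in decreasing lexicographic order, and let $\Phi_j$ be the span of the basis elements of shapes $\nu^1,\dots,\nu^j$. Then each $\Phi_j$ is a graded $\mathbb Z\mathfrak S_n$-submodule, and*
$$\Phi_j/\Phi_{j-1}\cong\bigoplus_{(S,\mathbf i)\in\Sigma,\ \operatorname{sh}S=\nu^j}\operatorname{Hom}_{\mathbb Z}(V^{\nu^j},\mathbb Z),$$
*with the summand for $(S,\mathbf i)$ in degree $\deg(S,\mathbf i)$.*

For $m\ge1$, the group $G(m,1,n)=(\mathbb Z/m)\wr\mathfrak S_n$ acts on
$$R^{(m)}=\mathbb C[x_1,\dots,x_n]\big/\big(f(x_1^m,\dots,x_n^m):f\in I_{n,\lambda,s}\big).$$
These rings include the coinvariant algebra of $G(m,1,n)$ and the rings $S_{n,k}$ of Chan and Rhoades [CR].

An *$m$-shape* is a tuple $D=(\nu^{(0)},\dots,\nu^{(m-1)})$ of partitions of total size $n$. We draw it as a skew diagram, with each component strictly below and to the right of the earlier ones. For $S\in\mathrm{SYT}(D)$, let $\bar S\in\mathrm{SYT}_n$ be its rectification. For a bijective filling $T$ of $D$, put $c(T)_p=a$ if $p$ lies in $\nu^{(a)}$.

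**Theorem C.** *The polynomials*
$$x^{c(T)}\cdot(F_T^Se^{\mathbf i})(x_1^m,\dots,x_n^m),$$
*where $D$ is an $m$-shape, $S,T\in\mathrm{SYT}(D)$ and $(\bar S,\mathbf i)\in\Sigma$, form a basis of $R^{(m)}$. For fixed $(D,S,\mathbf i)$ they span an irreducible $G(m,1,n)$-module.*

Corollary 10 refines the Frobenius formula [CH, Theorem B] from total degree to exponent partitions.

**Method.** The proof in [CH] shows that the omitted higher Specht polynomials vanish in $R$. As noted there, this fails for $R_{(2,2,2)}$. We use leading terms instead. The leading monomial of $F_T^S$ is generally not in the descent basis of $R$. However, for one particular filling $T$, the leading monomial of $B_T^Se^{\mathbf i}$ is in that basis. Its exponent is the *smallest* word in its orbit under $\mathrm{Col}(T)$, and antisymmetrization is triangular with respect to these smallest representatives. This gives linear independence directly.

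## 2. Quoted results

Let $w\mapsto(P(w),Q(w))$ be the Robinson–Schensted correspondence. Let $w|_k$ be the subword of $w$ on the letters $1,\dots,k$. The *column word* $\operatorname{col}U$ of a filling $U$ reads the columns from left to right, each from top to bottom.

The *cocharge word* $\operatorname{cc}(w)$ of a permutation $w$ replaces each letter $t$ by the number of $u<t$ such that $u+1$ is left of $u$ in $w$.

For $S\in\mathrm{SYT}_n$, write its row reading word as $vu$, where $u$ is the bottom row, and put $\operatorname{cat}S=P(uv)$. Let $\delta(S)$ be the largest $t$ such that $1,\dots,t$ lie in the bottom row. Lascoux's *catabolizability type* $\operatorname{ctype}S$ is the partition of $n$ with partial sums $\delta(S),\delta(\operatorname{cat}S),\delta(\operatorname{cat}^2S),\dots$. We use it only through (F1) and (F2).

**(F1)** (Hanada [Ha, Theorem A], with all words reversed.) *Let $\mu\vdash n$ and $w\in\mathfrak S_n$. Then $\operatorname{ctype}P(w)\unrhd\mu$ if and only if $[n]$ can be partitioned into sets $Y_j$ of sizes $\mu'_j$ such that each subword $\operatorname{cc}(w)|_{Y_j}$ is a cocharge word.*

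**(F2)** (Garsia–Procesi [GP] and Lascoux [La]; see also [Ha, §1].) *For $\mu\vdash n$, the space $(R_\mu)_{\mathbb Q}$ has dimension $n!/\prod_i\mu_i!$. As a graded module it has one summand $V^{\operatorname{sh}S}_{\mathbb Q}$, in degree $\operatorname{cocharge}S$, for each $S\in\mathrm{SYT}_n$ with $\operatorname{ctype}S\unrhd\mu$.*

**(F3)** (See [St, Chapter 7].) *The letter $t+1$ is left of $t$ in $w$ if and only if $t$ is a descent of $P(w)$. We have $w_p>w_{p+1}$ if and only if $p$ is a descent of $Q(w)$. Also $P(w|_k)=P(w)|_k$. For a standard tableau $S$, the rectification $\bar S$ is $P(\operatorname{col}S)$, which equals $S$ if $S$ has partition shape.*

Let $M^\nu$ be the free $\mathbb Z$-module on the tabloids $\{T\}$ of shape $\nu$, with the bilinear form making them orthonormal. Thus $v_T=N_T\{T\}$.

**(F4)** (See [Ja, §§4, 8].)

1. *The $v_T$ with $T$ standard form a basis of $V^\nu$. The matrix $\langle\{T'\},v_T\rangle$, for $T,T'\in\mathrm{SYT}(\nu)$, is unitriangular in a suitable order.*
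2. *If $T$ has shape $\nu$, then $N_TM^\kappa=0$ unless $\kappa\unlhd\nu$. Moreover $N_Tu=\langle u,v_T\rangle v_T$ for $u\in M^\nu$.*
3. *If $n!\neq0$ in a field $\mathbb F$, then $\mathbb F\mathfrak S_n$ is split semisimple, with simple modules $V^\nu_{\mathbb F}$. The module $M^\nu_{\mathbb Q}$ is the sum of one copy of $V^\nu_{\mathbb Q}$ and copies of $V_{\mathbb Q}^\kappa$ with $\kappa\rhd\nu$.*

We also use Young's rule and the Littlewood–Richardson rule. Finally, a finite family in a finitely generated module over $\mathbb Z$ or $\mathbb Z[1/n!]$ is a basis if it becomes one after every base change to a field. We apply this one degree at a time.

## 3. Leading words

A *word* is an element $z\in\mathbb N^n$, and $x^z=\prod_p x_p^{z_p}$. Let $\operatorname{sort}z$ be the weakly decreasing rearrangement of $z$. Write $y\prec z$ if either

- $\operatorname{sort}y<_{\rm lex}\operatorname{sort}z$, or
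- $\operatorname{sort}y=\operatorname{sort}z$, and $y_p<z_p$ at the last position $p$ where the words differ.

This is the descent order used in [CC, CH], with the variables reversed. It is a total order in which each word has finitely many predecessors. We call $f$ *monic with leading word $z$* if $f\in x^z+\sum_{y\prec z}\mathbb Zx^y$.

**Lemma 1.** *If $[n]=\bigsqcup_jY_j$ and $y|_{Y_j}\succeq z|_{Y_j}$ for all $j$, then $y\succeq z$.*

*Proof.* The inequality $\operatorname{sort}y>_{\rm lex}\operatorname{sort}z$ says that the largest letter whose multiplicities differ occurs more often in $y$. Multiplicities add over the blocks. So if the sorted words differ on some block, then $\operatorname{sort}y>_{\rm lex}\operatorname{sort}z$. Otherwise $\operatorname{sort}y=\operatorname{sort}z$, and the last position where $y$ and $z$ differ, if any, is also the last such position in its block. ∎

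The *standardization* $\operatorname{std}z\in\mathfrak S_n$ numbers the letters of $z$ in increasing order, breaking ties from left to right. For $w\in\mathfrak S_n$, let $\chi_j(w)\in\{0,1\}^n$ indicate the positions of the $j$ largest letters of $w$. For $\mathbf i\in\mathbb N^n$, put
$$z(w,\mathbf i)=\operatorname{cc}(w)+\sum_{j=1}^n i_j\chi_j(w).$$
Shorter vectors $\mathbf i$ are padded with zeros.

Given $z$ and $w$, let $b_t$ be the letter of $z$ at the position of $t$ in $w$. Then $\operatorname{std}z=w$ exactly when, for all $t<n$,
$$b_{t+1}-b_t\ \ge\ \begin{cases}1&\text{if $t+1$ is left of $t$ in $w$,}\\0&\text{otherwise.}\end{cases}$$
Taking $i_n=b_1$, and $i_{n-t}$ to be the slack in the $t$-th inequality, shows that
$$(w,\mathbf i)\mapsto z(w,\mathbf i)\ \text{ is a bijection }\ \mathfrak S_n\times\mathbb N^n\to\mathbb N^n,\quad\text{with }\operatorname{std}z(w,\mathbf i)=w. \tag{2}$$
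By (F3), the largest letter of $z(w,\mathbf i)$ is $\operatorname{des}P(w)+\sum_j i_j$, and the sum of its letters is $\deg(P(w),\mathbf i)$. Also, for $z=z(w,\mathbf i)$,
$$z_p>z_{p+1}\iff w_p>w_{p+1}. \tag{3}$$

The order $\prec$ is not a monomial order, but it is compatible with multiplication by $e_j$. This is the mechanism behind the classical straightening of descent monomials [Ga, ABR].

**Lemma 2.** *If $f$ is monic with leading word $\operatorname{cc}(w)$, then $fe^{\mathbf i}$ is monic with leading word $z(w,\mathbf i)$.*

*Proof.* Fix $j$ and put $y^+=y+\chi_j(\operatorname{std}y)$. The monomials of $x^ye_j$ are obtained by raising $j$ letters of $y$ by one. The sorted word is largest exactly when $j$ largest letters are raised. Among these choices, the largest word raises the rightmost of any tied letters. So $x^ye_j$ is monic with leading word $y^+$.

We claim that $y\prec z$ implies $y^+\prec z^+$. Since $\operatorname{sort}y^+=\operatorname{sort}y+(1^j,0^{n-j})$, we may assume $\operatorname{sort}y=\operatorname{sort}z$. Then there are $c$ and $t$ such that, in both words, the raised letters are those exceeding $c$ together with the rightmost $t$ copies of $c$. Let $p$ be the last position where $y$ and $z$ differ. The words $y^+$ and $z^+$ agree after $p$. If $y_p$ is raised, then $z_p>y_p\ge c$, so $z_p$ is raised too. Hence $y_p^+<z^+_p$, which proves the claim.

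Thus multiplication by $e_j$ takes a monic polynomial with leading word $z$ to one with leading word $z^+$. Now iterate, using (2). ∎

For a skew diagram $D$ with $n$ cells, let $T_D$ be the filling with $\operatorname{col}T_D=12\cdots n$. It is usually not standard.

**Lemma 3.** *For $S\in\mathrm{SYT}(D)$, the polynomial $B^S_{T_D}e^{\mathbf i}$ is monic with leading word $z(\operatorname{col}S,\mathbf i)$.*

*Proof.* In $S$, the entry $t+1$ is either strictly higher than and weakly left of $t$, or weakly lower than and strictly right of $t$. So $t$ is a descent of $S$ exactly when $t+1$ precedes $t$ in $\operatorname{col}S$. Hence $U=\operatorname{cc}(S)$ satisfies $\operatorname{col}U=\operatorname{cc}(\operatorname{col}S)$. The rows of $U$ weakly increase.

We have $B_{T_D}^S=\sum_{U'}x^{\operatorname{col}U'}$, where $U'$ runs over the distinct fillings obtained by rearranging each row of $U$. Suppose $U'\ne U$, and let $b$ be the last cell, in reading order, where they differ. They agree to the right of $b$ in its row. So $U'(b)$ is an entry of $U$ lying weakly left of $b$ in that row, and therefore $U'(b)<U(b)$. Thus $\operatorname{col}U'\prec\operatorname{col}U$. Apply Lemma 2. ∎

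For example, if $S$ has bottom row $13$ and top row $2$, then $B_{T_D}^S=x_1x_3+x_1x_2$. Its leading word is $101=\operatorname{cc}(213)$.

## 4. The descent basis over $\mathbb Z$

Put
$$W=W_{n,\lambda,s}=\{z(w,\mathbf i):(P(w),\mathbf i)\in\Sigma\}.$$
By (2) and Robinson–Schensted, the number of words in $W$ with letter sum $d$ is
$$\sum_{(S,\mathbf i)\in\Sigma,\ \deg(S,\mathbf i)=d}|\mathrm{SYT}(\operatorname{sh}S)|. \tag{4}$$

Up to reversing the variables, [CH, Theorem A] says that the $x^z$ with $z\in W$ form a basis of $R_{\mathbb Q}$. We need an integral, triangular version, which we prove without assuming the results of [CH]. The first lemma is a dual form of an argument of Carlsson and Chou [CC], also used in [CH, §5].

**Lemma 4.** *For each $z\in W$ there is a linear map $\phi_z:\mathbb Z[x]\to\mathbb Z$ that vanishes on $I_{n,\lambda,s}$ and satisfies $\phi_z(x^z)=1$ and $\phi_z(x^y)=0$ for $y\prec z$. In particular, the $x^z$ with $z\in W$ are linearly independent in $R_{\mathbb F}$ for every field $\mathbb F$.*

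*Proof.* First work in $h$ variables. By (2) and Lemma 2, the polynomials $x^{\operatorname{cc}(w)}e^{\mathbf i}$, for $w\in\mathfrak S_h$ and $\mathbf i\in\mathbb N^h$, form a $\mathbb Z$-basis that is unitriangular with respect to the monomials. Those with $\mathbf i\ne0$ span the ideal $(e_1,\dots,e_h)$. For a cocharge word $c$ of length $h$, let $\psi_c$ be the coordinate function of $x^c$ in this basis. It kills $(e_1,\dots,e_h)$ and every $x^y$ with $y\prec c$.

Now let $z=z(w,\mathbf i)\in W$, and let $Y$ be the set of positions of $1,\dots,k$ in $w$. Since $i_j=0$ for $j>n-k$, we have $z|_Y=\operatorname{cc}(w|_k)$. By (F1) and (F3), we can write $Y=\bigsqcup_j Y_j$, with $|Y_j|=\lambda'_j$ and each $z|_{Y_j}$ a cocharge word.

Let $\phi_z$ be the tensor product of the maps $\psi_{z|_{Y_j}}$ on the variables indexed by $Y_j$, and of the maps "coefficient of $x_p^{z_p}$" for $p\notin Y$. Then $\phi_z(x^z)=1$. By Lemma 1, $\phi_z(x^y)\ne0$ forces $y\succeq z$.

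All letters of $z$ are less than $s$. So $\phi_z$ kills the ideal $J$ generated by the $e_d(Y_j)$ with $d\ge1$ and, if $s$ is finite, the $x_p^s$ with $p\notin Y$. It remains to show $I_{n,\lambda,s}\subseteq J$.

If $p\in Y_j$, then $x_p$ is a root of $\prod_{a\in Y_j}(t-x_a)$, which is $t^{\lambda'_j}$ modulo $J$. Since $\lambda'_j\le s$, we get $x_p^s\in J$ when $s$ is finite.

Next let $X\subseteq[n]$ and $r=n-|X|$. At most $r$ of the $Y_j$ fail to lie inside $X$, so those inside $X$ have total size at least $p_r(\lambda)$. Each of them satisfies $\prod_{a\in Y_j}(1+x_at)\equiv1$ modulo $J$. Hence $\prod_{a\in X}(1+x_at)$ has $t$-degree at most $|X|-p_r(\lambda)$ modulo $J$. So the remaining generators also lie in $J$. ∎

The next bound is Tanisaki's [Ta]; see also [GP]. We include the proof because we need it in every characteristic.

**Lemma 5.** *For $\mu\vdash n$ and any field $\mathbb F$, we have $\dim(R_\mu)_{\mathbb F}\le n!/\prod_i\mu_i!$.*

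*Proof.* We use induction on $n$, the case $n=1$ being clear. Put $A=(R_\mu)_{\mathbb F}$ and $d_r=n-r-p_r(\mu)$, so that $d_{r+1}=d_r+\mu'_{r+1}-1$.

Let $Y\subseteq[n-1]$ have size $n-1-r$. For $d\ge d_r$ we have $0=e_{d+1}(Y\cup\{n\})=e_{d+1}(Y)+x_ne_d(Y)$ in $A$. Also $e_d(Y)=0$ for $d>d_{r+1}$. Thus
$$e_{d_r+t}(Y)=(-x_n)^te_{d_r}(Y)\ \text{ for }t\ge0,\quad\text{and this is $0$ for }t\ge\mu'_{r+1}. \tag{5}$$
Taking $r=0$ gives $x_n^{\ell(\mu)}=0$.

For $1\le i\le\ell(\mu)$, the quotient $x_n^{i-1}A/x_n^iA$ is a cyclic $\mathbb F[x_1,\dots,x_{n-1}]$-module. By (5), it is killed by $e_d(Y)$ for $d>d_r$. It is also killed by $e_{d_r}(Y)$ if $\mu_i\le r$, since then $i-1\ge\mu'_{r+1}$. These are exactly the defining relations of $R_{\mu^-}$, where $\mu^-$ is obtained by lowering $\mu_i$ by one and sorting. By induction, this quotient has dimension at most $(n-1)!\,\mu_i/\prod_j\mu_j!$. Now sum over $i$. ∎

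Put $\hat\lambda=(\lambda,1^{n-k})\vdash n$. Since $p_r(\hat\lambda)=p_r(\lambda)$ for $r\ge1$, comparing generators gives
$$R_{n,\lambda,\infty}/(e_1,\dots,e_{n-k})=R_{\hat\lambda}. \tag{6}$$
The matching combinatorial statement, with the exchange argument below, appears in [CH, §2].

**Lemma 6.** *For $S\in\mathrm{SYT}_n$, we have $\operatorname{ctype}S\unrhd\hat\lambda$ if and only if $\operatorname{ctype}(S|_k)\unrhd\lambda$.*

*Proof.* By iteration we may assume $n=k+1$. The case $k=0$ is trivial, so let $k\ge1$.

By the discussion before (2), a nonempty word is a cocharge word exactly when, for each $a\ge0$ below its maximum, some $a+1$ lies left of some $a$. So inserting a letter not exceeding the maximum preserves cocharge words. Call the rightmost largest letter of a word its *top*. Deleting the top also preserves cocharge words, since it corresponds to deleting the largest letter of the permutation.

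Choose $w$ with $P(w)=S$, and let $q$ be the position of $n$ in $w$. The top of $\operatorname{cc}(w)$ is at $q$, and deleting it leaves $\operatorname{cc}(w|_k)$. We use (F1) in both directions.

Suppose $\operatorname{cc}(w)$ splits into cocharge words on blocks $Y_1,Y_2,\dots$ of sizes $\lambda'_1+1,\lambda'_2,\dots$. If $q\in Y_1$, delete $q$. If $q\in Y_j$ with $j>1$, first move the top of $Y_1$ into $Y_j$, and then delete $q$. In both cases $\operatorname{cc}(w|_k)$ splits into cocharge words of lengths $\lambda'_1,\lambda'_2,\dots$.

Conversely, given such a splitting of $\operatorname{cc}(w|_k)$, add $q$ to the block containing the position of $k$. The new letter either equals the top of that block, or exceeds it by one and lies to its left. So the block remains a cocharge word. Hence $\operatorname{ctype}S\unrhd\kappa$ for some partition $\kappa$ obtained by adding a cell to $\lambda$. Every such $\kappa$ dominates $\hat\lambda$. ∎

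**Proposition 7.**

1. *The $x^z$ with $z\in W$ form a $\mathbb Z$-basis of $R$. The expansion of any monomial $x^y$ in this basis involves only words $z\preceq y$.*
2. *For $s=\infty$, we have $R_{\mathbb Q}\cong\bigoplus_{(S,\mathbf i)\in\Sigma}V_{\mathbb Q}^{\operatorname{sh}S}$, with the summand for $(S,\mathbf i)$ in degree $\deg(S,\mathbf i)$.*
3. *For finite $s$, let $L_s\subseteq R_{n,\lambda,\infty}$ be the span of the monomials with all exponents less than $s$. The projection $L_s\to R_{n,\lambda,s}$ is an isomorphism of graded $\mathbb Z\mathfrak S_n$-modules.*

*Proof.* The second sentence of part 1 follows from the first. Indeed, if the largest word $z$ in the expansion of $x^y$ satisfied $z\succ y$, then applying $\phi_z$ would show that its coefficient is zero.

Let $s=\infty$, and let $\mathbb F$ be a field. By (F2), there are $n!/\prod_i\hat\lambda_i!$ permutations $w$ with $\operatorname{ctype}P(w)\unrhd\hat\lambda$. By Lemmas 4 and 5, applied to $\hat\lambda$, their monomials $x^{\operatorname{cc}(w)}$ form a basis of $(R_{\hat\lambda})_{\mathbb F}$. By (6), Lemma 6 and induction on degree, the elements
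$$x^{\operatorname{cc}(w)}e^{\mathbf i},\qquad (P(w),\mathbf i)\in\Sigma,$$
span $R_{\mathbb F}$. In each degree they are as numerous as the monomials $x^z$ with $z\in W$, which are independent by Lemma 4. So both families are bases of $R_{\mathbb F}$. As $\mathbb F$ is arbitrary, part 1 holds for $s=\infty$.

Choose a graded $\mathfrak S_n$-stable complement $C$ to $(e_1,\dots,e_{n-k})R_{\mathbb Q}$ in $R_{\mathbb Q}$. By (6), $C\cong(R_{\hat\lambda})_{\mathbb Q}$. The multiplication map $C\otimes\mathbb Q[e_1,\dots,e_{n-k}]\to R_{\mathbb Q}$ is equivariant and onto, and it is bijective by the dimensions just computed. Now (F2) and Lemma 6 give part 2.

Let $s$ be finite. The words with all letters less than $s$ form an initial segment for $\prec$. This segment meets $W_{n,\lambda,\infty}$ in $W_{n,\lambda,s}$. So, by the case $s=\infty$, the $x^z$ with $z\in W_{n,\lambda,s}$ form a basis of $L_s$. The projection $L_s\to R_{n,\lambda,s}$ is clearly equivariant and onto, and it is injective by Lemma 4. This proves part 3, and also part 1 for finite $s$. ∎

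## 5. Triangular antisymmetrization

Let $\gamma$ be a composition of $n$. Divide $[n]$ into consecutive blocks of sizes $\gamma_1,\gamma_2,\dots$, and let $N_\gamma$ be the signed sum over the corresponding Young subgroup. Call a word *$\gamma$-decreasing* if it strictly decreases on each block. Let $W^\gamma$ be the set of $\gamma$-decreasing words in $W$.

In characteristic zero, the basis in the next proposition appears in [Ha, Proposition C] for $R_\mu$ and in [CH, §6] for finite $s$. What we need is its triangularity and its validity over $\mathbb Z$.

**Proposition 8.** *The elements $N_\gamma x^z$ with $z\in W^\gamma$ form a $\mathbb Z$-basis of $N_\gamma R$. For every word $y$, we have in $R$*
$$N_\gamma x^y\in\sum_{z\in W^\gamma,\ z\preceq y}\mathbb Z\,N_\gamma x^z. \tag{7}$$

*Proof.* We prove (7) by induction along $\prec$. There is nothing to prove if $y\in W^\gamma$. Otherwise one of three cases applies.

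- If a letter of $y$ repeats within a block, then $N_\gamma x^y=0$.
- If $y_p<y_{p+1}$ for some $p,p+1$ in one block, swap these letters to get $y'$. Then $y'\prec y$ and $N_\gamma x^y=-N_\gamma x^{y'}$.
- If $y\notin W$, then by Proposition 7, $x^y$ equals in $R$ an integer combination of monomials $x^{y'}$ with $y'\prec y$. Apply $N_\gamma$.

This proves (7). In particular, the stated elements span $N_\gamma R$.

For independence, first let $s=\infty$. By Young's rule, $\dim N_\gamma V_{\mathbb Q}^\nu$ is the Kostka number $K_{\nu'\gamma}$. Standardizing and transposing, this is the number of $Q\in\mathrm{SYT}(\nu)$ in which $p$ is a descent whenever $p$ and $p+1$ lie in the same block. By (3) and (F3), the word $z(w,\mathbf i)$ is $\gamma$-decreasing exactly when $Q(w)$ has this property. So the number of words in $W^\gamma$ with letter sum $d$ is
$$\sum_{(S,\mathbf i)\in\Sigma,\ \deg(S,\mathbf i)=d}\dim N_\gamma V_{\mathbb Q}^{\operatorname{sh}S}.$$
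By part 2 of Proposition 7, this is the dimension of the degree $d$ part of $N_\gamma R_{\mathbb Q}$. Hence the spanning family is independent.

For finite $s$, the elements $N_\gamma x^z$ with $z\in W^\gamma_{n,\lambda,s}$ are independent in $R_{n,\lambda,\infty}$ and lie in $L_s$. By part 3 of Proposition 7, they remain independent in $R_{n,\lambda,s}$. ∎

All three theorems follow from the next statement.

**Proposition 9.** *Let $D$ be a skew diagram with $n$ cells, and let $T$ be any bijective filling of $D$ by $[n]$. The elements*
$$N_TB_T^Se^{\mathbf i},\qquad S\in\mathrm{SYT}(D),\quad(\bar S,\mathbf i)\in\Sigma,$$
*are distinct and form part of a $\mathbb Z$-basis of $N_TR$.*

*Proof.* For $\sigma\in\mathfrak S_n$ we have $\sigma B_T^S=B^S_{\sigma T}$ and $\sigma N_T\sigma^{-1}=N_{\sigma T}$. So we may assume $T=T_D$. Then $N_T=N_\gamma$, where $\gamma$ lists the lengths of the nonempty columns of $D$.

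By Lemma 3, $B_T^Se^{\mathbf i}$ is monic with leading word $z=z(\operatorname{col}S,\mathbf i)$. This word lies in $W$, because $P(\operatorname{col}S)=\bar S$. It is $\gamma$-decreasing by (3), because $\operatorname{col}S$ is. Applying (7) to the lower terms gives
$$N_TB_T^Se^{\mathbf i}\in N_\gamma x^z+\sum_{y\in W^\gamma,\ y\prec z}\mathbb Z\,N_\gamma x^y .$$
By (2), different pairs $(S,\mathbf i)$ give different words $z$. So replacing each such $N_\gamma x^z$ by $N_TB_T^Se^{\mathbf i}$ is a unitriangular change of the basis in Proposition 8. ∎

## 6. Proofs of the theorems

For $(S,\mathbf i)\in\Sigma$ with $\operatorname{sh}S=\nu$, the polynomial $B_T^S$ depends only on the tabloid $\{T\}$. Hence there is a $\mathbb Z\mathfrak S_n$-homomorphism
$$\theta_{S,\mathbf i}:M^\nu\to R,\qquad\{T\}\mapsto B_T^Se^{\mathbf i},\qquad v_T\mapsto N_TB_T^Se^{\mathbf i}.$$
For $\mathbf i=0$, these are James's semistandard homomorphisms [Ja, §13], followed by the projection to $R$.

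### Proof of Theorem A

Let $\mathbb F$ be a field in which $n!\ne0$. Fix $\nu\vdash n$ and a filling $T$ of shape $\nu$. The composite
$$N_TR\hookrightarrow R\xrightarrow{\ N_T\ }N_TR$$
is multiplication by $|\mathrm{Col}(T)|$, which is invertible in $\mathbb F$. So $(N_TR)\otimes\mathbb F\to R_{\mathbb F}$ is injective.

By Proposition 9, the vectors $\theta_{S,\mathbf i}(v_T)$, for $(S,\mathbf i)\in\Sigma$ of shape $\nu$, are therefore independent in $R_{\mathbb F}$. Hence the restrictions of these $\theta_{S,\mathbf i}$ are independent in $\operatorname{Hom}_{\mathfrak S_n}(V^\nu_{\mathbb F},R_{\mathbb F})$.

By split semisimplicity, the evaluation map
$$\bigoplus_\nu\operatorname{Hom}_{\mathfrak S_n}(V_{\mathbb F}^\nu,R_{\mathbb F})\otimes V_{\mathbb F}^\nu\longrightarrow R_{\mathbb F}$$
is an isomorphism. It follows that
$$\bigoplus\theta_{S,\mathbf i}:\ \bigoplus_{(S,\mathbf i)\in\Sigma}V_{\mathbb F}^{\operatorname{sh}S}\longrightarrow R_{\mathbb F}$$
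is injective. By (4) and Proposition 7, the two sides have the same dimension in each degree, so this map is bijective.

By (1), it sends the basis of standard polytabloids to nonzero multiples of the elements of $\mathcal C_{n,\lambda,s}$. Thus $\mathcal C_{n,\lambda,s}$ is a basis over every field in which $n!\neq0$, and hence over $\mathbb Z[1/n!]$. The isomorphism in the statement is the restriction of $a_S\theta_{S,\mathbf i}$. ∎

### Proof of Theorem B

The basis is modelled on Murphy's basis of a permutation module [Mu]. Related bipermanent bases over $\mathbb C$ were studied by Allen [Al].

*The basis.* By (4) and Proposition 7, it suffices to prove linear independence in $R_{\mathbb F}$ for an arbitrary field $\mathbb F$. Suppose there is a finite relation
$$\sum_{(S,\mathbf i)\in\Sigma}\theta_{S,\mathbf i}(u_{S,\mathbf i})=0,$$
where each $u_{S,\mathbf i}\in M_{\mathbb F}^{\operatorname{sh}S}$ is a combination of tabloids of standard tableaux, and not all are zero. Choose $\nu$ minimal in dominance order among the shapes with some $u_{S,\mathbf i}\ne0$.

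Let $T\in\mathrm{SYT}(\nu)$, and let $\pi:R\to N_TR$ be the map $f\mapsto N_Tf$. By (F4), we have the following identities of $\mathbb Z$-linear maps into $N_TR$:
$$\pi\theta_{S,\mathbf i}=0\quad\text{unless }\operatorname{sh}S\unlhd\nu,\qquad\quad \pi\theta_{S,\mathbf i}(u)=\langle u,v_T\rangle\,N_TB_T^Se^{\mathbf i}\quad\text{if }\operatorname{sh}S=\nu .$$
Apply $\pi\otimes\mathbb F$ to the relation. By the minimality of $\nu$, we obtain
$$\sum_{\operatorname{sh}S=\nu}N_TB_T^Se^{\mathbf i}\otimes\langle u_{S,\mathbf i},v_T\rangle=0\qquad\text{in }(N_TR)\otimes\mathbb F .$$
This space need not embed in $R_{\mathbb F}$, but Proposition 9 applies to it directly. It gives $\langle u_{S,\mathbf i},v_T\rangle=0$ for all $(S,\mathbf i)$ of shape $\nu$ and all standard $T$. By the unitriangularity in (F4), all these $u_{S,\mathbf i}$ vanish, a contradiction.

*The filtration.* Let $Z_j\subseteq R_{\mathbb Q}$ be the sum of the isotypic components of types $\nu^1,\dots,\nu^j$. Lexicographic order refines dominance, so (F4) gives $\Phi_j\subseteq Z_j$. By Theorem A, $\Phi_j\otimes\mathbb Q$ and $Z_j$ have the same dimension in each degree, so they are equal. Since $\Phi_j$ is spanned by part of a $\mathbb Z$-basis, $\Phi_j=R\cap Z_j$. In particular, it is a graded submodule.

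Let $(S,\mathbf i)$ have shape $\nu=\nu^j$. By (F4), $\theta_{S,\mathbf i}$ maps $M^\nu$ into $R\cap Z_j=\Phi_j$. The rational constituents of $(V^\nu)^\perp\subseteq M^\nu$ strictly dominate $\nu$, so $\theta_{S,\mathbf i}$ maps $(V^\nu)^\perp$ into $\Phi_{j-1}$.

By the unitriangularity in (F4), the bilinear form induces an isomorphism $M^\nu/(V^\nu)^\perp\cong\operatorname{Hom}_{\mathbb Z}(V^\nu,\mathbb Z)$, and the tabloids of standard tableaux form a basis of this quotient. The induced homomorphism
$$\bigoplus_{(S,\mathbf i)\in\Sigma,\ \operatorname{sh}S=\nu}M^\nu/(V^\nu)^\perp\longrightarrow\Phi_j/\Phi_{j-1}$$
therefore sends a basis to a basis. ∎

### Proof of Theorem C

The ring $\mathbb C[x]$ is free over $\mathbb C[x_1^m,\dots,x_n^m]$, with basis $x^c$ for $c\in\{0,\dots,m-1\}^n$. So $R^{(m)}$ is the direct sum over $c$ of copies of $R_{\mathbb C}$, embedded by $f\mapsto x^cf(x_1^m,\dots,x_n^m)$. It suffices to fix $c$ and show that the listed $F_T^Se^{\mathbf i}$ with $c(T)=c$ form a basis of $R_{\mathbb C}$.

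Let $H\subseteq\mathfrak S_n$ be the stabilizer of $c$. It is a product of symmetric groups. Its irreducible modules are the outer tensor products
$$V^D=V_{\mathbb C}^{\nu^{(0)}}\boxtimes\dots\boxtimes V_{\mathbb C}^{\nu^{(m-1)}},\qquad|\nu^{(a)}|=|c^{-1}(a)|.$$
The module $V^D$ has the basis $v_T=N_T\{T\}$, for $T\in\mathrm{SYT}(D)$ with $c(T)=c$.

As above, each pair with $S\in\mathrm{SYT}(D)$ and $(\bar S,\mathbf i)\in\Sigma$ gives an $H$-homomorphism
$$V^D\to R_{\mathbb C},\qquad v_T\mapsto F_T^Se^{\mathbf i},$$
with image in degree $\deg(\bar S,\mathbf i)$. By Proposition 9 and (1), these homomorphisms are linearly independent.

By the Littlewood–Richardson rule, the number of $S\in\mathrm{SYT}(D)$ rectifying to a given standard tableau of shape $\kappa$ is the multiplicity of $V^D$ in the restriction of $V_{\mathbb C}^\kappa$ to $H$. By Theorem A, the number of our homomorphisms in each degree therefore equals the multiplicity of $V^D$ in that degree of $R_{\mathbb C}$. So they form a basis of $\operatorname{Hom}_H(V^D,R_{\mathbb C})$, and the basis statement follows by evaluation.

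Finally, fix $(D,S,\mathbf i)$. The span of the corresponding polynomials is a direct sum of pieces indexed by the words $c$ in one $\mathfrak S_n$-orbit. The subgroup $(\mathbb Z/m)^n$ acts on the pieces by distinct characters, $\mathfrak S_n$ permutes them transitively, and each piece is irreducible under its stabilizer. Hence the span is an irreducible $G(m,1,n)$-module. ∎

### Descent representations

For a weakly decreasing word $\rho$, let $R_{\le\rho}\subseteq R_{\mathbb Q}$ be the span of the $x^y$ with $\operatorname{sort}y\le_{\rm lex}\rho$. Define $R_{<\rho}$ similarly. Put $\rho(S,\mathbf i)=\operatorname{sort}z(w,\mathbf i)$ for any $w$ with $P(w)=S$; by (F3), this does not depend on $w$. The following is the analogue, for all $R_{n,\lambda,s}$, of the decompositions in [ABR] for the coinvariant algebra and in [Me] for $R_{n,k}$.

**Corollary 10.** *As $\mathfrak S_n$-modules,*
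$$R_{\le\rho}/R_{<\rho}\cong\bigoplus_{(S,\mathbf i)\in\Sigma,\ \rho(S,\mathbf i)=\rho}V_{\mathbb Q}^{\operatorname{sh}S}.$$

*Proof.* The space $R_{\le\rho}$ is $\mathfrak S_n$-stable. So by Lemma 3 it contains every element $F_T^Se^{\mathbf i}$ of $\mathcal C_{n,\lambda,s}$ with $\rho(S,\mathbf i)\le_{\rm lex}\rho$. By Proposition 7, its dimension is the number of $z\in W$ with $\operatorname{sort}z\le_{\rm lex}\rho$. By Robinson–Schensted, this is also the number of those elements, so by Theorem A they form a basis of $R_{\le\rho}$. The same argument applies to $R_{<\rho}$. ∎
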